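\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Th}{\mathcal T_h}

\begin{document}

\title[A flux-robust method for strongly anisotropic diffusion]{A flux-robust enriched finite element method for strongly anisotropic diffusion in arbitrary magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite element method for strongly anisotropic diffusion on simplicial meshes that are not aligned with the field. With Lagrange elements of degree $k$, its energy error is at most $Ch^k\|u\|_{k+1}$. The constant depends neither on the anisotropy ratio nor on the field lines, which may be open, closed or chaotic, and the parallel heat flux does not enter the bound. The Lagrange space is enriched by functions that are differentiable only along the field, and this component is penalized in $L^2$, following an idea of Li and Rui for Stokes flows. For $k=1$ and a confined nonvanishing field in three dimensions, static condensation and a randomized quadrature along field lines give a positive definite system with $N$ unknowns and $O(N\log^2N)$ entries, of the same order of accuracy in mean square. For smooth confined fields in a periodic slab and any source in $L^2$, we prove convergence uniformly in the anisotropy with no assumption on the solution. The rate is $h$ for nested flux surfaces with shear, and $h^{1/2}|\log h|^{1/4}$ for planar fields with islands and X-points. Both powers of $h$ are optimal.
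\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In a magnetized plasma, heat is conducted far more easily along the magnetic field than across it. The ratio $\ep^{-1}$ of the two conductivities can exceed $10^{10}$, and once the field has islands or chaotic regions a mesh cannot in general be aligned with it (see, e.g., \cite{CC,DLR,GYKL}). C\'ea's lemma then gives only the bound $C\ep^{-1/2}h^k\|u\|_{k+1}$ for Lagrange elements of degree $k$. This loss of accuracy is the model case of locking in \cite{BS}. We are concerned with the following question: is there a discretization on non-aligned meshes whose error is of optimal order, uniformly in $\ep$, for fields of arbitrary topology? To our knowledge, it has remained open.

High order elements \cite{Sov} and symmetric difference schemes \cite{GYKL} greatly reduce the numerical diffusion across the field. Asymptotic-preserving (AP) methods aim to remove the dependence on $\ep$ altogether. They introduce a second unknown whose derivative along the field is the parallel flux $q$. The micro--macro method \cite{DLNN} needs field lines that meet the boundary. Variants for closed lines were proposed in \cite{NO,DN}, and a related scheme that integrates along closed lines in \cite{WYT}. The closest error analysis is that of Lozinski, Narski and Negulescu \cite{LNN}, who prove $\ep$-independent convergence results for schemes of this class. The uniform rates that we know of for such schemes rest on a bound for the second unknown, which is either assumed or derived for a simple topology. However, $q$ is in general not even bounded in $L^2$ when there are resonant flux surfaces or X-points (Remarks~\ref{rem:res} and~\ref{rem:sharp}), and both are standard features of fusion devices.

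A second class of methods follows the field lines. Flux-coordinate independent schemes take differences along them \cite{HO,Ste}, and provably stable versions are available \cite{MDHH}. The semi-Lagrangian methods of del-Castillo-Negrete, Chac\'on and their coauthors \cite{dCC,CdCH,CG} use the one-dimensional Green's function on each line, and our condensed scheme is closest to these. We are not aware of an error bound for this class that is uniform in $\ep$ for general fields.

The parallel flux plays the role that the pressure has in the Stokes problem, so what is needed is an analogue of pressure-robustness. We obtain it from an idea of Li and Rui \cite{LR}. They add a Raviart--Thomas component to a continuous velocity, apply the Laplacian to the continuous part only, let the constraint and the load act on the sum, and control the added part by an $L^2$ penalty with weight $h^{-2}$. We replace the Raviart--Thomas component by a function that has a derivative along the field but may jump across it. Since the penalty contains no derivatives, different field lines do not interact in this component, and it can be eliminated line by line.

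The results are as follows. Firstly, the error is of optimal order for every degree and every field, with a constant that is independent of $\ep$ and of the field lines (Theorem~\ref{thm:main}). Secondly, for linear elements and confined fields, the condensed matrix can be replaced by a sparse one whose number of entries does not depend on $\ep$ (Theorem~\ref{thm:sparse}). Finally, in a periodic slab we bound the error by the data alone: for every smooth confined field (Theorem~\ref{thm:general}), for nested flux surfaces (Theorem~\ref{thm:tori}), and for planar fields with islands (Theorem~\ref{thm:islands}). Like the other methods of the second class, ours requires the tracing of field lines. The length to be traced grows as $\ep\to0$; see Remark~\ref{rem:tracing}.

Section~\ref{sec:2} introduces the model and the schemes, and Section~\ref{sec:3} contains their analysis. The three classes of fields are treated in Section~\ref{sec:4}. Section~\ref{sec:5} lists some remaining questions.

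We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_r$ for the norm of $H^r(\Omega)$. A further subscript indicates a subdomain. The positive constants $c$ and $C$ never depend on $h$, $\ep$ or the source $f$.

\section{Model, notation and method}\label{sec:2}

Let $d\in\{2,3\}$, $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=D\times\mathbb T^{d-d'}$, where $D\subset\mathbb R^{d'}$ is a bounded Lipschitz polytope and $1\le d'\le d$. For $0<\ep\le1$ and $f\in L^2(\Omega)$ we consider
\begin{equation}\label{model}
-\nabla\cdot(A\nabla u)-\ep^{-1}\nabla\cdot\big(m\beta\,(\beta\cdot\nabla u)\big)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $A$ is a symmetric, uniformly positive definite matrix, $m$ is a positive function and $\beta$ is a vector field. All three are Lipschitz on $\overline\Omega$, and $\nabla\cdot(m\beta)=0$. For a nonvanishing magnetic field $B$, the choice $m=|B|^2$, $\beta=B/|B|^2$ gives the usual parallel conductivity $B\otimes B/|B|^2$. We put
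\[
Xv=\beta\cdot\nabla v,\qquad \cA v=-\nabla\cdot(A\nabla v),\qquad (w,v)_m=(mw,v),
\]
and call $q=\ep^{-1}Xu$ the parallel flux. With $V=H^1_0(\Omega)$, the weak solution $u\in V$ satisfies
\begin{equation}\label{weak}
a(u,v)+\ep^{-1}b(u,v)=(f,v)\quad\forall\, v\in V,
\end{equation}
where $a(u,v)=(A\nabla u,\nabla v)$ and $b(u,v)=(Xu,Xv)_m$.

\subsection{Discretizations}

Let $\Th$ be a shape-regular simplicial mesh of $\Omega$, with element diameters $h_T$ and $h=\max h_T\le1/2$. It need have no relation to $\beta$. Let $V_h^k\subset V$ be the Lagrange space of degree $k\ge1$. Let $W$ be the closure of $V$ in the Hilbert space $\{v\in L^2(\Omega):Xv\in L^2(\Omega)\}$. The enriched space is the external direct sum
\[
V_h=V_h^k\oplus W .
\]
Its elements are pairs $v=(v^c,v^R)$, and we write $\bar v=v^c+v^R\in W$. The method reads: find $u_h\in V_h$ such that
\begin{equation}\label{scheme}
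\cB(u_h,v):=a_h(u_h,v)+\ep^{-1}b(\bar u_h,\bar v)=(f,\bar v)\quad\forall\, v\in V_h,
\end{equation}
where
\begin{align*}
a_h(w,v)={}&a(w^c,v^c)+\sum_{T\in\Th}\alpha_Th_T^{-2}(mw^R,v^R)_T\\
&+\theta\sum_{T\in\Th}\big[(\cA w^c,v^R)_T+(\cA v^c,w^R)_T\big].
\end{align*}
We take $\theta=0$ if $k=1$ and $\theta=1$ if $k\ge2$. The parameters $\alpha_T$ lie in a fixed interval $[\alpha_0,\alpha_1]$. For $k=1$ any $\alpha_0>0$ is allowed. For $k\ge2$ we require $\alpha_0$ to exceed the threshold in Lemma~\ref{lem:stab}, which does not involve $\ep$ or $\beta$.

\begin{remark}
For $k=1$, $a_h$ is the form of \cite{LR} with $W$ in place of the Raviart--Thomas space. Volume couplings like the $\theta$-term were used in \cite{JLMR} to extend that method to higher order. An infinite-dimensional enrichment that is eliminated exactly is familiar from residual-free bubbles \cite{BR}.
\end{remark}

\subsection{A condensed $P_1^c$ scheme}\label{sec:cond}

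In this subsection and the next, $k=1$, the mesh is quasi-uniform and $\alpha_T=(h_T/h)^2$. Let $L$ be the self-adjoint operator of the form $b$ on $W$ with respect to $(\cdot,\cdot)_m$, and set
\[
F=f/m,\qquad \ell=h\ep^{-1/2},\qquad G=(I+\ell^2L)^{-1}.
\]
Testing \eqref{scheme} with $(0,v^R)$ gives
\begin{equation}\label{line}
h^{-2}u_h^R+\ep^{-1}L\bar u_h=F,\qquad\text{that is,}\qquad \bar u_h=G(u_h^c+h^2F).
\end{equation}
Testing with $(v,-v)$ gives $a(u_h^c,v)=h^{-2}(u_h^R,v)_m$. Hence $u_h^c\in V_h^1$ solves
\begin{equation}\label{condensed}
a(u_h^c,v)+h^{-2}\big((I-G)u_h^c,v\big)_m=(GF,v)_m\quad\forall\, v\in V_h^1 .
\end{equation}
This is a symmetric positive definite system for the nodal values alone.

We call $\beta$ \emph{confined} if its flow $\Phi_t$ maps $\Omega$ onto itself for all $t$. The flow then preserves $m\,dx$, so $v\mapsto v\circ\Phi_t$ is a unitary group. Lipschitz functions with compact support form a dense invariant subspace of the domain of its generator, and hence a core. The generator is therefore $X$ with domain $W$. It follows that $L=-X^2$ and
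\begin{gather}
Gv=\frac12\int_{\mathbb R}e^{-|s|}\,v\circ\Phi_{\ell s}\,ds,\label{green}\\
\big((I-G)w,v\big)_m=\frac12\int_0^\infty e^{-s}\,(w\circ\Phi_{\ell s}-w,\;v\circ\Phi_{\ell s}-v)_m\,ds.\label{jump}
\end{gather}

\subsection{A sparse scheme}\label{sec:sparse}

Let $\beta$ be confined. The integrands in \eqref{green} and \eqref{jump} may oscillate rapidly when $\ell$ is large, so we use a random quadrature. Put $Z=\int_\Omega m\,dx$, $n=\lceil1/h\rceil$ and
\[
w_i=n^{-2}\min(i,2n-i),\qquad 0\le i\le 2n .
\]
These weights sum to one. Draw a point $x$ with density $m/Z$ and, independently, a number $s>0$ with density $e^{-s}$. They determine a \emph{chain} $x_i=\Phi_{i\ell s}(x)$, $i\in\mathbb Z$. With $\delta_iv=v(x_i)-v(x_{i-1})$, define
\begin{gather*}
\mathsf c(y,v)=\frac Z{2h^2}\sum_{i=1}^{2n-1}w_i\,\delta_iy\,\delta_iv,\\
\mathsf l(v)=\frac Z2\sum_{i=1}^{2n-1}w_i\big[F(x_i)v(x_{i-1})+F(x_{i-1})v(x_i)\big].
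\end{gather*}
Each $x_i$ has density $m/Z$ and is independent of $s$. By \eqref{green} and \eqref{jump},
\begin{equation}\label{unbiased}
\mathbb E\,\mathsf c(y,v)=h^{-2}\big((I-G)y,v\big)_m,\qquad \mathbb E\,\mathsf l(v)=(GF,v)_m .
\end{equation}
Let $\mathsf c_M$ and $\mathsf l_M$ be the averages over $M=\lceil h^{-2}|\log h|^{d-1}\rceil$ independent chains. The sparse scheme is: find $\tilde u_h\in V_h^1$ such that
\begin{equation}\label{sparse}
a(\tilde u_h,v)+\mathsf c_M(\tilde u_h,v)=\mathsf l_M(v)\quad\forall\, v\in V_h^1 .
\end{equation}
Its matrix is symmetric positive definite for every sample. Each link of a chain contributes at most $(2d+2)^2$ entries, so there are $O(h^{-3}|\log h|^{d-1})$ entries, whatever the value of $\ep$. In terms of $N=\dim V_h^1$, this is $O(N\log^2N)$ for $d=3$ and $O(N^{3/2}\log N)$ for $d=2$.

\section{Error estimates}\label{sec:3}

\subsection{Preliminaries}

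A function $v\in V$ is identified with the pair $(v,0)$. Let $V(h)$ be the set of pairs in $V\oplus W$, where for $\theta=1$ we also require $v^c$ to be piecewise $H^2$. On $V(h)$ we use the norms
\begin{align*}
\tn v^2&=\|\nabla v^c\|^2+\sum_Th_T^{-2}\|v^R\|_T^2+\ep^{-1}b(\bar v,\bar v),\\
\|v\|_*^2&=\|\nabla v^c\|^2+\sum_Th_T^{-2}\|v^R\|_T^2+\theta\sum_Th_T^2\|\cA v^c\|_T^2 .
\end{align*}
Thus $\tn{u-u_h}$ controls both $\|\nabla(u-u_h^c)\|$ and $\ep^{-1/2}\|X(u-\bar u_h)\|$. For the standard interpolation, inverse and discrete Sobolev inequalities we refer to \cite{BrS}.

The rest of this subsection is needed only for the sparse scheme, and uses the setting of Section~\ref{sec:sparse}. Since the flow preserves $m\,dx$, Wiener's dominated ergodic theorem \cite{Wie} gives
\begin{equation}\label{maximal}
\|v^*\|\le C\|v\|,\qquad\text{where}\quad v^*(x)=\sup_{t>0}\frac1{2t}\int_{-t}^t|v(\Phi_{t'}x)|\,dt' .
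\end{equation}
Let $\cK(x,y)=|\log h|$ if $d=2$, and $\cK(x,y)=(|x-y|+h)^{-1}$ if $d=3$.

\begin{lemma}\label{lem:points}
For finitely many points $x_i\in\Omega$ and real numbers $\rho_i$,
\[
\Big|\sum_i\rho_iv(x_i)\Big|^2\le C\|\nabla v\|^2\sum_{i,j}\rho_i^2\,\cK(x_i,x_j)\quad\forall\, v\in V_h^1 .
\]
\end{lemma}

\begin{proof}
Since $\cK$ is symmetric, it suffices to prove the bound with $|\rho_i||\rho_j|$ in place of $\rho_i^2$. For $d=2$ this follows from $\|v\|_{L^\infty}^2\le C|\log h|\,\|\nabla v\|^2$.

For $d=3$, choose elements $T_i\ni x_i$ and put $g=\sum_i|\rho_i||T_i|^{-1}1_{T_i}$. An inverse inequality gives $\sum_i|\rho_iv(x_i)|\le C(g,|v|)$. Extend $g$ and $v$ by zero to a large flat torus containing $\Omega$. The Green's function of $1-\Delta$ on this torus is at most $C/|x-y|$, so
\[
(g,|v|)^2\le C\|v\|_1^2\iint\frac{g(x)g(y)}{|x-y|}\,dx\,dy .
\]
The mean of $|x-y|^{-1}$ over $T_i\times T_j$ is at most $C\cK(x_i,x_j)$.
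\end{proof}

\begin{lemma}\label{lem:return}
If $d=3$, assume that $\beta_0:=\min|\beta|>0$. Then for $y\in\Omega$ and integers $|p|\le1$, $\nu\ne0$,
\[
\int_0^\infty(1+s)^4e^{-s}\,\cK\big(\Phi_{p\ell s}y,\Phi_{(p+\nu)\ell s}y\big)\,ds\le C|\log h|\Big(1+\frac1{|\nu|\ell}\Big).
\]
\end{lemma}

\begin{proof}
Only $d=3$ needs a proof. Put $t=|\nu|\ell s$ and call the two points $z_1(t)$ and $z_2(t)$. Their speeds are at most $2\|\beta\|_{L^\infty}$, and
\[
\dot z_2-\dot z_1=\operatorname{sign}(\nu)\beta(z_2)+\frac p{|\nu|}\big(\beta(z_2)-\beta(z_1)\big).
\]
Fix $t_0>0$ so small that every ball of radius $(1+2\|\beta\|_{L^\infty})t_0$ is isometric to a Euclidean ball, and that $\beta$ varies by at most $\beta_0/4$ in it.

Let $J$ be an interval of length $t_0$. Either $|z_2-z_1|\ge t_0$ throughout $J$, or both curves stay in one such ball, centered at a point of the first curve. In the second case the component of $z_2-z_1$ in the direction of $\beta$ at the center is monotone, with speed at least $\beta_0/2$. In both cases $\int_J\cK(z_1,z_2)\,dt\le C|\log h|$. Since $(1+s)^4e^{-s}\le Ce^{-s/2}$, the integral in the statement is at most
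\[
\frac{C|\log h|}{|\nu|\ell}\sum_{j\ge0}\exp\Big(-\frac{jt_0}{2|\nu|\ell}\Big)\le C|\log h|\Big(1+\frac1{|\nu|\ell}\Big).\qedhere
\]
\end{proof}

\subsection{Approximation}

Let $I_h$ be the nodal interpolation onto $V_h^k$. For $v\in V\cap H^2(\Omega)$ we set $\Pi_hv=(I_hv,\,v-I_hv)\in V_h$.

\begin{lemma}\label{lem:approx}
Let $1\le r\le k$ and $v\in V\cap H^{r+1}(\Omega)$. Then
\[
\overline{v-\Pi_hv}=0,\qquad \tn{v-\Pi_hv}\le\|v-\Pi_hv\|_*\le C\Big(\sum_Th_T^{2r}\|v\|_{r+1,T}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The two components of $v-\Pi_hv$ are $v-I_hv$ and $I_hv-v$. They sum to zero, so the term with $\ep^{-1}$ vanishes. The remaining terms are ordinary interpolation errors.
\end{proof}

\subsection{Stability and boundedness}

\begin{lemma}\label{lem:stab}
We have $|a_h(w,v)|\le C\|w\|_*\|v\|_*$ on $V(h)$, and $\|v\|_*\le C\tn v$ on $V_h$. If $k=1$, or if $\alpha_0$ is large enough in terms of $k$, $A$, $\min m$ and the shape regularity, then
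\[
\cB(v,v)\ge c\,\tn v^2\quad\forall\, v\in V_h .
\]
In that case \eqref{scheme} has a unique solution, and $\tn{u_h}\le C\|f\|$.
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. The second follows from the inverse inequality $\sum_Th_T^2\|\cA v^c\|_T^2\le C_{\rm inv}\,a(v^c,v^c)$. The latter also gives
\[
2\Big|\sum_T(\cA v^c,v^R)_T\Big|\le\tfrac12a(v^c,v^c)+2C_{\rm inv}\sum_Th_T^{-2}\|v^R\|_T^2 .
\]
So $\cB$ is coercive if $\theta=0$ or $\alpha_0\min m>2C_{\rm inv}$. The space $V_h$ is complete under $\tn\cdot$, and $\|\bar v\|\le C\tn v$. The Lax--Milgram lemma gives the last statement.
\end{proof}

\subsection{Consistency error}

\begin{lemma}\label{lem:cons}
If the solution of \eqref{weak} belongs to $H^2(\Omega)$, then
\begin{equation}\label{cons}
\cB(u,v)=(f,\bar v)-(1-\theta)(\cA u,v^R)\quad\forall\, v\in V(h).
\end{equation}
\end{lemma}

\begin{proof}
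By \eqref{weak}, $\ep^{-1}b(u,w)=(f-\cA u,w)$ for all $w\in V$. Both sides are continuous in the norm of $W$, so we may take $w=\bar v$. Add the identity $a_h(u,v)=(\cA u,v^c)+\theta(\cA u,v^R)$.
\end{proof}

\subsection{Error estimates}

\begin{theorem}\label{thm:main}
Let $u$ solve \eqref{weak} and $u_h$ solve \eqref{scheme}. If $u\in H^{r+1}(\Omega)$ with $1\le r\le k$, then
\begin{equation}\label{main}
\tn{u-u_h}+\|u-u_h\|_*\le C\Big(\sum_Th_T^{2r}\|u\|_{r+1,T}^2\Big)^{1/2}\le Ch^r\|u\|_{r+1}.
\end{equation}
The constant depends only on $k$, $A$, $\alpha_0$, $\alpha_1$, the upper and lower bounds of $m$, and the shape regularity. In particular, it is independent of $\ep$ and $\beta$.
\end{theorem}

\begin{proof}
Let $\xi=u_h-\Pi_hu\in V_h$. From \eqref{scheme}, \eqref{cons} and $\overline{u-\Pi_hu}=0$ we get
\[
\cB(\xi,\xi)=a_h(u-\Pi_hu,\xi)+(1-\theta)(\cA u,\xi^R).
\]
Neither $\ep$ nor $\beta$ occurs on the right. Lemma~\ref{lem:stab} yields
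\[
\|\xi\|_*\le C\tn\xi\le C\|u-\Pi_hu\|_*+C(1-\theta)\Big(\sum_Th_T^2\|\cA u\|_T^2\Big)^{1/2}.
\]
The last term is present only when $k=r=1$. Lemma~\ref{lem:approx} and the triangle inequality finish the proof.
\end{proof}

\begin{theorem}\label{thm:L2}
Suppose in addition that, for every source $g\in L^2(\Omega)$, the solution $z$ of \eqref{weak} satisfies $\|z\|_2\le C_{\rm reg}\|g\|$. Then
\[
\|u-\bar u_h\|+\|u-u_h^c\|\le C(1+C_{\rm reg})h^{r+1}\|u\|_{r+1}.
\]
\end{theorem}

\begin{proof}
Let $e=u-u_h\in V(h)$, and let $z$ be the solution for the source $\bar e$. By \eqref{scheme} and \eqref{cons}, $\cB(e,\Pi_hz)=-(1-\theta)(\cA u,z-I_hz)$. Applying \eqref{cons} to $z$ and using the symmetry of $\cB$, we obtain
\[
\|\bar e\|^2=a_h(z-\Pi_hz,e)+(1-\theta)\big[(\cA z,e^R)-(\cA u,z-I_hz)\big].
\]
By \eqref{main}, $\|e^R\|\le Ch^{r+1}\|u\|_{r+1}$. Since $r=1$ when $\theta=0$, Lemma~\ref{lem:approx} and \eqref{main} bound the right-hand side by $Ch^{r+1}\|u\|_{r+1}\|z\|_2$. This controls $\bar e$, and $e^c=\bar e-e^R$.
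\end{proof}

The sparse scheme inherits every energy estimate for \eqref{scheme}, up to a term $h\|f\|$. No regularity of $u$ is needed for this.

\begin{theorem}\label{thm:sparse}
In the setting of Section~\ref{sec:sparse}, assume that $\min|\beta|>0$ if $d=3$. Then
\[
\big(\mathbb E\|\nabla(u-\tilde u_h)\|^2\big)^{1/2}\le C\big(\tn{u-u_h}+h\|f\|\big).
\]
The constant depends on $\beta$ only if $d=3$, and then only through $\min|\beta|$ and $\|\beta\|_{W^{1,\infty}}$.
\end{theorem}

\begin{proof}
For one chain let $\varrho=\mathsf l-\mathsf c(u_h^c,\cdot)$, and let $\varrho_M$ be the average over all chains. By \eqref{condensed} and \eqref{unbiased}, $\mathbb E\varrho=a(u_h^c,\cdot)$ on $V_h^1$. Hence $e=\tilde u_h-u_h^c$ satisfies
\[
a(e,e)+\mathsf c_M(e,e)=(\varrho_M-\mathbb E\varrho)(e).
\]
Let $\|\cdot\|_{-1,h}$ be the Hilbert norm dual to $\|\nabla\cdot\|$ on $V_h^1$. Since $\mathsf c_M\ge0$ and the chains are independent,
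\begin{equation}\label{variance}
\mathbb E\|\nabla e\|^2\le CM^{-1}\,\mathbb E\|\varrho\|_{-1,h}^2 .
\end{equation}

As $w_0=w_{2n}=0$, summation by parts gives $\varrho(v)=\sum_{i=0}^{2n-1}\rho_iv(x_i)$ with
\[
\rho_i=\frac Z2\big[w_iF(x_{i-1})+w_{i+1}F(x_{i+1})\big]+\frac Z{2h^2}\big[w_{i+1}\delta_{i+1}u_h^c-w_i\delta_iu_h^c\big].
\]
Insert $u_h^c=\bar u_h-u_h^R$. The representative of $\bar u_h$ given by \eqref{line} and \eqref{green} is locally $H^2$ along almost every field line. Taylor's formula therefore gives, almost surely,
\[
|\delta_{i+1}\bar u_h|\le2\ell s\,(X\bar u_h)^*(x_i),\qquad
|\delta_{i+1}\bar u_h-\delta_i\bar u_h|\le2\ell^2s^2(X^2\bar u_h)^*(x_i).
\]
We have $w_i\le n^{-1}$, $|w_{i+1}-w_i|=n^{-2}\le h/n$ and $\ell/h=\ep^{-1/2}$. It follows that
\[
|\rho_i|\le\frac Cn(1+s)^2\sum_{|p|\le1}H(x_{i-p}),
\]
where
\[
H=|F|+h^{-2}|u_h^R|+\ep^{-1/2}(X\bar u_h)^*+\ep^{-1}(X^2\bar u_h)^* .
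\]
By \eqref{line}, $\ep^{-1}X^2\bar u_h=h^{-2}u_h^R-F$. By Lemma~\ref{lem:stab}, $\ep^{-1/2}\|X\bar u_h\|\le C\|f\|$. So \eqref{maximal} shows that
\begin{equation}\label{Hbound}
h\|H\|\le C\big(h\|f\|+h^{-1}\|u_h^R\|\big)\le C\big(h\|f\|+\tn{u-u_h}\big).
\end{equation}

Lemma~\ref{lem:points} gives
\[
\mathbb E\|\varrho\|_{-1,h}^2\le\frac C{n^2}\sum_{i,j}\sum_{|p|\le1}\mathbb E\big[(1+s)^4H(x_{i-p})^2\,\cK(x_i,x_j)\big].
\]
In each term, the point $y=x_{i-p}$ has density $m/Z$ and is independent of $s$. Moreover $x_i=\Phi_{p\ell s}y$ and $x_j=\Phi_{(p+j-i)\ell s}y$. We use Lemma~\ref{lem:return} if $j\ne i$, and $\cK\le h^{-1}$ if $j=i$. Since $n\ell\ge nh\ge1$,
\[
\mathbb E\|\varrho\|_{-1,h}^2\le\frac Cn\Big(\frac1h+|\log h|\sum_{\nu=1}^{2n}\Big(1+\frac1{\nu\ell}\Big)\Big)\|H\|^2\le C|\log h|^2\|H\|^2 .
\]
For $d=2$ the kernel $\cK$ is constant, and we directly get $C|\log h|\,\|H\|^2$. By the choice of $M$, \eqref{variance} becomes $\mathbb E\|\nabla e\|^2\le Ch^2\|H\|^2$ in both cases. Now apply \eqref{Hbound} and the triangle inequality.
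\end{proof}

\begin{remark}[Tracing the field lines]\label{rem:tracing}
A chain covers a parameter interval of length about $n\ell\simeq\ep^{-1/2}$, so the cost of generating it with an ODE solver does depend on $\ep$. The exact solution is sensitive to the field on this same scale. For example, on $(0,1)\times\mathbb T^2$ let $A=I$, $m=1$ and $f=\sin\pi x_1\sin2\pi x_2$. The fields $e_3$ and $e_3+\ep^{1/2}e_2$ give $u=f/(5\pi^2)$ and $u=f/(9\pi^2)$, although their lines separate only after a length of order $\ep^{-1/2}$.
\end{remark}

\section{Examples}\label{sec:4}

We now derive estimates in which only the data appear. In this section $k=1$ and $\Omega=(0,1)\times\mathbb T^{d-1}$. The coefficients $A$, $m$, $\beta$ are smooth on $\overline\Omega$, and $\beta$ is tangent to $\partial\Omega$, hence confined. For $d=3$ this describes the region between two toroidal flux surfaces in arbitrary coordinates. Constants may now depend on the coefficients.

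For fixed $\ep$, problem \eqref{model} is uniformly elliptic. The map $f\mapsto u$ is thus continuous from $L^2$ to $H^2$, and $u$ is smooth if $f$ is. In proving bounds on $\|u\|_2$ we may therefore assume that $u$ is smooth.

\subsection{General confined fields}

\begin{lemma}\label{lem:H2}
The solution of \eqref{weak} satisfies $\|u\|_2\le C(\|f\|+\|q\|)$.
\end{lemma}

\begin{proof}
The equation reads $\cA u=f+mXq$, so $\|u\|_2\le C(\|f\|+\|Xq\|)$. Both $q$ and $Xq$ vanish on $\partial\Omega$. Testing with $Xq$ gives
\[
(Xq,Xq)_m=a(u,Xq)-(f,Xq).
\]
Expanding $\int_\Omega\nabla\cdot\big((A\nabla u\cdot\nabla q)\beta\big)\,dx=0$, we find
\[
a(u,Xq)=-a(Xu,q)-(A'\nabla u,\nabla q),
\]
with $A'=(\nabla\cdot\beta)A+XA-A(D\beta)^\top-(D\beta)A$. Here $a(Xu,q)=\ep\,a(q,q)\ge0$. After an integration by parts, the last term is at most $C\|u\|_2\|q\|$. Hence $\|Xq\|^2\le C(\|f\|^2+\|u\|_2\|q\|)$, and Young's inequality gives the claim.
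\end{proof}

We write $u^\ep$ and $q^\ep$ when the value of $\ep$ matters. Let $V_0=\{v\in V:Xv=0\}$. Define $u^0\in V_0$ by requiring that
\[
\cR(v):=(f,v)-a(u^0,v)
\]
vanish on $V_0$. Then $u^\ep-u^0$ solves \eqref{weak} with right-hand side $\cR$. We denote its energy norm by $\cD(\ep)$, so that
\begin{equation}\label{defect}
\begin{aligned}
\cD(\ep)^2&=a(u^\ep-u^0,u^\ep-u^0)+\ep^{-1}b(u^\ep,u^\ep)=\cR(u^\ep-u^0)\\
&=\max_{v\in V}\big[2\cR(v)-a(v,v)-\ep^{-1}b(v,v)\big].
\end{aligned}
\end{equation}
The last line shows that $\cD$ is nondecreasing. Replacing $v$ by $\ep v$ shows that $\ep^{-1/2}\cD(\ep)$ is nonincreasing.

\begin{theorem}\label{thm:general}
For every smooth confined field and every $f\in L^2(\Omega)$,
\begin{equation}\label{general}
\sup_{0<\ep\le1}\tn{u-u_h}\le C\big(h\|f\|+\cD(h^2)\big),
\end{equation}
and the right-hand side tends to zero as $h\to0$.
\end{theorem}

\begin{proof}
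Put $\Theta=h\|f\|+\cD(h^2)$. By \eqref{defect}, $\|q^\ep\|\le C\ep^{-1/2}\cD(\ep)$. For $\ep\ge h^2$, Lemma~\ref{lem:H2} thus gives $h\|u^\ep\|_2\le C\Theta$, and Theorem~\ref{thm:main} applies.

Let $\ep<\eta:=h^2$ and $z=u^\eta$. Then $h\|z\|_2+\|\nabla(u-z)\|\le C\Theta$. The Scott--Zhang operator $\pi_h:V\to V_h^1$ \cite{SZ} satisfies
\[
\|\nabla(v-\pi_hv)\|^2+\sum_Th_T^{-2}\|v-\pi_hv\|_T^2\le Ch^{2j}\|v\|_{j+1}^2,\qquad j=0,1 .
\]
Let $w=(\pi_hu,u-\pi_hu)$, so that $\bar w=u$. Applying the estimate to $u-z$ with $j=0$ and to $z$ with $j=1$, we get $\tn{u-w}+\|z-w\|_*\le C\Theta$. For $\xi=u_h-w$, identity \eqref{cons} with $z,\eta$ in place of $u,\ep$ gives
\[
\cB(\xi,\xi)=a_h(z-w,\xi)+(\cA z,\xi^R)+\eta^{-1}b(z,\bar\xi)-\ep^{-1}b(u,\bar\xi).
\]
The first two terms are at most $C\Theta\tn\xi$. Since $\ep<\eta$, each of the last two is at most $\cD(\eta)\tn\xi$. This proves \eqref{general}.

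Finally, $u^\ep$ is bounded in $V$ and $Xu^\ep\to0$ as $\ep\to0$. Testing \eqref{weak} with $V_0$ shows that $u^\ep\rightharpoonup u^0$ and that $a(u^\ep-u^0,u^0)=0$. Hence $\cD(\ep)^2=(f,u^\ep-u^0)\to0$.
\end{proof}

\subsection{Nested flux surfaces}

Let $d=3$. We say that $\beta$ has \emph{nested flux surfaces with shear} if a smooth diffeomorphism of $\overline\Omega$ leads to coordinates $(y_1,y_2,y_3)\in[0,1]\times\mathbb T^2$ in which $X$ is a smooth positive multiple of
\[
Y=\partial_3+\iota(y_1)\partial_2,\qquad\text{with }\iota'\ne0\text{ on }[0,1].
\]
No Diophantine condition is imposed. The surfaces with rational $\iota$ are dense. These coordinates serve only in the proof and are unknown to the method.

\begin{theorem}\label{thm:tori}
If $\beta$ has nested flux surfaces with shear, then $\|u\|_2\le C\|f\|$ for all $0<\ep\le1$. Consequently
\[
\|u-u_h^c\|+h\,\tn{u-u_h}\le Ch^2\|f\|,
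\]
and on quasi-uniform meshes $\big(\mathbb E\|\nabla(u-\tilde u_h)\|^2\big)^{1/2}\le Ch\|f\|$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:main}--\ref{thm:sparse}, only the $H^2$ bound has to be shown. We work in the coordinates $y$ and keep the names $A$, $f$ and $u$. The problem becomes $\cE(u,v)=(f,v)$, where
\[
\cE(u,v)=(A\nabla u,\nabla v)+\ep^{-1}(\kappa Yu,Yv)
\]
and $\kappa>0$ is smooth. Let $\|v\|_\cE^2=\cE(v,v)$. Then $\|u\|_\cE\le C\|f\|$, and in particular $\|Yu\|\le C\ep^{1/2}\|f\|$.

\emph{Step 1: tangential derivatives.} For $j=2,3$, the derivative $\partial_j$ commutes with $\nabla$ and $Y$. Testing with $-\partial_j^2u$ gives
\[
\|\partial_ju\|_\cE^2\le C(\|f\|+\|u\|_\cE)\|\partial_ju\|_\cE .
\]
So all second derivatives except $\partial_1^2u$ are bounded by $C\|f\|$.

\emph{Step 2: smallness of $\partial_2u$.} We claim that
\begin{equation}\label{small}
\|\partial_2u\|\le C\ep^{1/2}\|f\| .
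\end{equation}
The reason is the bracket relation $[\partial_1,Y]=\iota'\partial_2$, used as in subelliptic estimates. On the Fourier mode $e^{2\pi i(j_2y_2+j_3y_3)}$, the operator $Y$ is multiplication by $i\omega$, where $\omega=2\pi(j_3+\iota j_2)$. For $\phi\in H_0^1(0,1)$,
\[
2\pi|j_2|\min|\iota'|\int_0^1|\phi|^2\le\Big|\int_0^1\omega'|\phi|^2\Big|\le2\int_0^1|\omega\phi||\phi'| .
\]
Let $\Lambda=|\partial_2|^{1/2}$. Summing over the modes gives
\begin{equation}\label{bracket}
\|\Lambda v\|^2\le C\|Yv\|\|\partial_1v\|\le C\ep^{1/2}\|v\|_\cE^2\quad\forall\, v\in V .
\end{equation}

Let $[\,\cdot\,]$ denote the mean over $(y_2,y_3)$, and let $U\in H^1_0(0,1)$ solve $-([A_{11}]U')'=[f]$. Put $z=u-U(y_1)$ and $g=f+\nabla\cdot(A\nabla U)$. Then $\|g\|\le C\|f\|$, $[g]=0$ and $\cE(z,v)=(g,v)$ for all $v\in V$. The Poincar\'e inequality on each torus yields
\begin{equation}\label{zenergy}
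\|z\|_\cE^2=(g,z-[z])\le C\|f\|\big(\|\partial_2u\|+\|Yu\|\big).
\end{equation}
The operator $\Lambda$ commutes with $\nabla$ and $Y$. Its commutator with a smooth function is bounded on $L^2$, by Young's convolution inequality and $\big||j|^{1/2}-|j'|^{1/2}\big|\le|j-j'|^{1/2}$. Hence
\[
\|\Lambda z\|_\cE^2\le\cE(z,\Lambda^2z)+C\|z\|_\cE\|\Lambda z\|_\cE .
\]
Here $\cE(z,\Lambda^2z)=(g,\Lambda^2z)$ and $\|\Lambda^2z\|=\|\partial_2u\|$. Using \eqref{bracket} with $v=\Lambda z$, and then \eqref{zenergy}, we arrive at
\[
\|\partial_2u\|^2\le C\ep^{1/2}\|\Lambda z\|_\cE^2\le C\ep^{1/2}\|f\|\big(\|\partial_2u\|+\ep^{1/2}\|f\|\big).
\]
This implies \eqref{small}.

\emph{Step 3: the normal derivative.} Let $p=Yu$, which vanishes on $\partial\Omega$. By Step 1, the equation has the form
\[
A_{11}\partial_1^2u+\ep^{-1}Y(\kappa p)=g_1,\qquad\|g_1\|\le C\|f\| .
\]
We multiply it by $\partial_1^2u$. The operator $Y$ is skew-symmetric, and $Y\partial_1^2u=\partial_1^2p-2\iota'\partial_1\partial_2u-\iota''\partial_2u$. Therefore
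\begin{align*}
(Y(\kappa p),\partial_1^2u)&=(\partial_1(\kappa p),\partial_1p)-2(\partial_1(\iota'\kappa p),\partial_2u)+(\iota''\kappa p,\partial_2u)\\
&\ge-C\big(\|p\|^2+\|\partial_2u\|^2\big)\ge-C\ep\|f\|^2 .
\end{align*}
In the first inequality, the terms linear in $\partial_1p$ were absorbed by $(\kappa\partial_1p,\partial_1p)$. The second uses \eqref{small}. It follows that $\|\partial_1^2u\|\le C\|f\|$.
\end{proof}

\begin{remark}\label{rem:res}
An error bound containing $\|q\|$ could not give this result. Suppose that $q^\ep$ is bounded in $L^2$ along a sequence $\ep\to0$. By \eqref{small} and \eqref{zenergy}, $z\to0$ in $V$, so $g=Y\zeta$ for some $\zeta\in L^2$. Each Fourier coefficient of $g$ with $j_2\neq0$, divided by $j_3+\iota j_2$, then lies in $L^2(0,1)$. For smooth $f$ this fails as soon as one of these coefficients is nonzero on its resonant surface $\iota=-j_3/j_2$. This small divisor obstruction is classical. For the limit $\ep\to0$ in such fields, see \cite{DGG}.
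\end{remark}

\subsection{Magnetic islands and X-points}

Let $d=2$. Then $m\beta=\nabla^\perp\psi$ for a smooth flux function $\psi$ that is constant on each boundary circle. We assume that the critical points of $\psi$ are nondegenerate and lie in the interior. Any number of extrema (O-points) and saddles (X-points) is allowed.

\begin{theorem}\label{thm:islands}
Under these assumptions, $\cD(\ep)\le C(\ep|\log\ep|)^{1/4}\|f\|$ for $\ep\le1/2$. Consequently
\[
\sup_{0<\ep\le1}\tn{u-u_h}\le Ch^{1/2}|\log h|^{1/4}\|f\|,
\]
and on quasi-uniform meshes the same bound holds for $\big(\mathbb E\|\nabla(u-\tilde u_h)\|^2\big)^{1/2}$.
\end{theorem}

\begin{proof}
We show that, for all $v\in V$ and all small $\delta>0$,
\begin{equation}\label{key}
|\cR(v)|\le C\|f\|\big(\delta^{1/2}\|v\|_1+\delta^{-1/2}|\log\delta|^{1/2}\|Xv\|\big).
\end{equation}
For small $\ep$, take $v=u^\ep-u^0$ and $\delta=(\ep|\log\ep|)^{1/2}$. Then \eqref{defect} gives the bound on $\cD(\ep)$. For the other values of $\ep$ it follows from $\cD(\ep)\le C\|f\|$. Theorems~\ref{thm:general} and~\ref{thm:sparse} give the rest. By density, it suffices to prove \eqref{key} for $v\in C_c^\infty(\Omega)$.

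\emph{Step 1: geometry.} We use the decomposition by level curves that underlies Freidlin--Wentzell averaging \cite{FW}. A \emph{separatrix} is a connected component of a level set of $\psi$ that contains a saddle. Removing the separatrices and the extrema from $\Omega$ leaves finitely many \emph{cells} $K$. Each cell is an annulus foliated by closed curves $\Gamma_t=K\cap\{\psi=t\}$, where $t$ runs through an interval. At each end of this interval the curves tend to an extremum, to a boundary circle, or to part of a separatrix. On a given cell put
\[
\av g(t)=\int_{\Gamma_t}\frac{g\,dl}{|\nabla\psi|},\qquad\gamma=A\nabla\psi\cdot\nabla\psi,\qquad\sigma=\nabla\cdot(A\nabla\psi).
\]
The coarea formula gives $\int_Kg\,dx=\int\av g\,dt$, and the divergence theorem gives
\begin{equation}\label{derivative}
\frac d{dt}\av{\gamma g}=\av{A\nabla\psi\cdot\nabla g}+\av{\sigma g}.
\end{equation}
By the Morse lemma, $\av1$ and $\av\gamma$ are comparable to $1$, with two exceptions. Near an end $t_0$ on a separatrix, $\av1\simeq|\log|t-t_0||$. Near an end $t_0$ at an extremum, $\av\gamma\simeq|t-t_0|\simeq(\operatorname{diam}\Gamma_t)^2$. We also note that
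\begin{equation}\label{osc}
\operatorname{osc}_{\Gamma_t}v\le\av{m|Xv|}(t).
\end{equation}

\emph{Step 2: the limit solution.} On each cell, $u^0=U(\psi)$ with $U\in H^1_{\rm loc}$. We claim that
\begin{equation}\label{Uprime}
\|U'(\psi)\|_K\le C\|f\| .
\end{equation}
Since $\cR$ vanishes on functions of $\psi$ supported in $K$, the function $Q=\av\gamma U'$ satisfies $Q'=-\av f$.

If neither end of $K$ is an extremum, then $\int|Q'|\,dt\le C\|f\|$ and $\int Q^2dt\le Ca(u^0,u^0)\le C\|f\|^2$. So $|U'|\le C\|f\|$. If one end is an extremum, the test functions need not vanish there. Then $|Q(t)|=|\int_{\omega_t}f\,dx|$, where $\omega_t$ is the disc enclosed by $\Gamma_t$. Since $\av\gamma\ge c(\operatorname{diam}\omega_t)^2$, the function $|U'(\psi)|$ is bounded by a multiple of the Hardy--Littlewood maximal function of $f$. This proves \eqref{Uprime}.

\emph{Step 3: reduction to averages.} On each cell define $P=\av{\gamma v}/\av\gamma$ and $y=v-P(\psi)$. As $\av{\gamma y}=0$, formula \eqref{derivative} gives the two equivalent identities
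\begin{equation}\label{Pprime}
\av{A\nabla\psi\cdot\nabla y}=-\av{\sigma y},\qquad \av\gamma P'=\av{A\nabla\psi\cdot\nabla v}+\av{\sigma y}.
\end{equation}
Because $v$ is smooth, $P'$ grows at most logarithmically at a separatrix, and at most like $|t-t_0|^{-1/2}$ at an extremum. Thus $P(\psi)\in H^1(K)$, and $P$ has limits at both ends. It vanishes near $\partial\Omega$.

If $K$ ends on the separatrix $S$, let $p_{K,S}$ be the limit of $P$ at that end. Fix a smooth function $\chi_{K,S}$ of $t$ that equals $1$ near this end and $0$ near the other. For each $S$ let $p_S$ be one of the numbers $p_{K,S}$, and define
\[
w=P(\psi)+\sum_S(p_S-p_{K,S})\chi_{K,S}(\psi)\quad\text{on }K,
\]
where the sum runs over the separatrices on which $K$ ends. The function $w$ extends continuously to $\overline\Omega$, is $H^1$ on each cell and is constant on field lines. So $w\in V_0$ and $\cR(v)=\cR(v-w)$. By \eqref{Pprime},
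\[
(A\nabla u^0,\nabla y)_K=-(\sigma U'(\psi),y)_K .
\]
Together with \eqref{Uprime}, this gives
\begin{equation}\label{reduction}
|\cR(v)|\le C\|f\|\Big(\|y\|+\max_{K,S}|p_S-p_{K,S}|\Big).
\end{equation}

\emph{Step 4: the bound on $y$.} Let $E$ consist of the parts of the cells in which $\psi$ is within $\delta^3$ of an end on a separatrix. By \eqref{osc}, $\av{y^2}\le C\av1^2\av{|Xv|^2}$. Hence $\|y\|_{\Omega\setminus E}\le C|\log\delta|\,\|Xv\|$.

Integrating \eqref{derivative} from a fixed curve and using the trace theorem there, we get $|\av{\gamma v}|\le C\|v\|_1$. So $|P(\psi)|\le C\|v\|_1$ on $E$. Since $|E|\le C\delta^3|\log\delta|$ and $H^1\subset L^4$, we obtain $\|y\|_E\le C\delta^{1/2}\|v\|_1$. Altogether,
\begin{equation}\label{ybound}
\|y\|\le C\big(\delta^{1/2}\|v\|_1+|\log\delta|\,\|Xv\|\big).
\end{equation}

\emph{Step 5: the jumps.} Fix $S$ and normalize $\psi=0$ on $S$. Take an arc of $S$ without critical points. Near a compact piece of it, choose fixed coordinates $(s,t)\in(0,1)\times(-t_1,t_1)$ with $t=\psi$, and let $\mu(t)=\int_0^1v(s,t)\,ds$. Let $K$ be the cell on the side $t>0$. For $0<t<\delta$ we have
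\begin{align*}
|\mu(0)-\mu(t)|&\le C\delta^{1/2}\|v\|_1,\\
|\mu(t)-P(t)|&\le\av{m|Xv|}(t),\\
|P(t)-p_{K,S}|&\le C\big(\delta^{1/2}\|v\|_1+\|y\|\big).
\end{align*}
The first line is the Cauchy--Schwarz inequality. The second is \eqref{osc}, since both numbers are averages of $v$ on $\Gamma_t$. The third follows by integrating \eqref{Pprime}, because $\int_{K\cap\{0<\psi<\delta\}}|\nabla\psi|^2dx\le C\delta$.

Add the three lines and average over $t\in(0,\delta)$. The set $K\cap\{0<\psi<\delta\}$ has area at most $C\delta|\log\delta|$, so
\[
|\mu(0)-p_{K,S}|\le C\big(\delta^{1/2}\|v\|_1+\|y\|+\delta^{-1/2}|\log\delta|^{1/2}\|Xv\|\big).
\]
The same holds for the cell on the side $t<0$. This bounds $|p_{K,S}-p_{K',S}|$ whenever $K$ and $K'$ share an arc of $S$. The set $S$ is connected, and consecutive sectors at a saddle share an arc. Hence any two cells that end on $S$ are linked by a bounded number of such steps. Inserting the resulting bound and \eqref{ybound} into \eqref{reduction} proves \eqref{key}.
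\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $U'$ has different limits on the two sides of an arc of a separatrix. This happens, for instance, when heat flows past an island without sources, on which $u^0$ is constant by Step 2. Then $\nabla u^0$ jumps across the arc. In particular $u^0\notin H^2(\Omega)$, so $\|q^\ep\|\to\infty$ by Lemma~\ref{lem:H2}.

Consider quasi-uniform meshes in which a compact piece of the arc cuts at least $c/h$ elements into parts of comparable area. For small $h$, every piecewise constant vector field has $L^2$ distance at least $ch^{1/2}$ from $\nabla u^0$. Since $u^\ep\to u^0$ in $V$, no method with values in $V_h^1$ can improve the power $1/2$ in Theorem~\ref{thm:islands} on such meshes.
\end{remark}

\section{Conclusions}\label{sec:5}

The penalized enrichment of \cite{LR} removes the parallel flux from the error bound for anisotropic diffusion, as it removes the pressure for Stokes flows. This gives optimal order on non-aligned meshes, uniformly in the anisotropy and for fields of any topology. It also gives rates that depend only on the data in the presence of resonant surfaces and of X-points. The analysis is theoretical, and we report no computations. The following questions remain.
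\begin{itemize}
\item The sparse scheme is randomized, and it is analyzed only for $k=1$ and confined fields. Deterministic quadratures, and sparse schemes of higher order, would be useful.
\item For a chaotic field, Theorem~\ref{thm:general} reduces a uniform rate to the decay of $\cD(\ep)$. This is a property of the continuous problem, and we have no rate for it.
\item We do not know whether the logarithm in Theorem~\ref{thm:islands} is necessary.
\end{itemize}

\end{document}
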